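\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Ri}{\mathcal R}
\newcommand{\Hs}{\mathsf H}
\newcommand{\Es}{\mathsf E}
\newcommand{\s}{\mathsf s}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\title[Sharp estimates for fiber-reinforced materials]{Sharp error estimates, uniform in the contrast and in the fiber size, for homogenization and 3D-1D dimension reduction in reinforced elastic materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
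We study an elastic rod of thickness $\eps$ with a stiff core, and a body containing an $\eps$-periodic array of stiff fibers. The matrix is $\delta^2$ times as stiff as the fibers, and the fibers have diameter of order $r\eps$. For each problem we give one two-scale model that approximates the solution in energy with an error of order $\sqrt\eps$, uniformly in $0<\delta\le1$ and $0<r\le1$. The rate is optimal for every $\delta$ and $r$.

For $\delta=\eps$ and $r=1$, Paroni and Sili proved convergence to a non-local limit. We show that the exact rate is $\sqrt\eps$. It holds in operator norm for transverse $L^2$ loads, while for axial $L^2$ loads convergence in operator norm fails.
\end{abstract}

\maketitle

\section{Introduction}

Many biological tissues and engineered composites consist of stiff parallel fibers held together by a compliant matrix. Their response is governed by three numbers: the spacing $\eps$ of the fibers, the ratio $\delta^2$ of the moduli of the two phases, and the ratio $r$ of the fiber diameter to the spacing. Depending on how these are tied together as $\eps\to0$, the limit continuum may be classical, of second gradient, or non-local. An actual specimen, however, comes with three numbers and no relation between them. One would therefore like a single approximation whose accuracy does not depend on the regime.

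Paroni and Sili \cite{PaS} treated the regime $\delta=\eps$, $r=1$ for anisotropic, inhomogeneous phases. For one coated fiber and for a periodic array, they identified a non-local limit problem and proved, by compactness, strong convergence of the rescaled strains. We make both of their theorems quantitative and remove the relation between the parameters.

We begin with the rod. Our model discards the axial derivative of the displacement, except for the part that moves each phase of the cross-section rigidly. Its error is $O(\sqrt\eps)$, with a constant independent of $\delta$ and $r$. We then prove the same estimate for the periodic array, in a bounded body with clamped ends and a free lateral boundary. The elasticity tensor need only be measurable in the fast variable, and the fiber section is any Lipschitz domain. We also prove the rate $\sqrt\eps$ for the limit problems of \cite{PaS} themselves. Examples show that the exponents cannot be improved.

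The difficulty is that the models degenerate in different ways in different regimes, and no uniform $H^2$ estimate is available. We use instead a dilation of the body, which respects the energy of a fiber however stiff or thin it is. It gives half a derivative, uniformly in the parameters. A retraction of the plane that collapses each fiber to its axis then carries fields from the model to the body and back, without any cut-off near the boundary.

We recall the closest earlier work. Limit problems for fibers in a soft matrix were found by Bellieud and Bouchitt\'e \cite{BB} for $\delta=\eps^2$, by Sili \cite{Si} for anisotropic fibers, and by Bellieud \cite{Be1,Be2}, who included torsion and a range of contrasts. Thin fibers, $r\to0$, are treated in \cite{PS,BG,Be2}, and anisotropic rods in \cite{MS}. These are convergence theorems, proved regime by regime. Continua that give separate kinematics to fibers and matrix, as ours does, have been proposed in mechanics by de Buhan and Hassen \cite{dBH}; see also \cite{BS}.

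Without contrast, error estimates are known both for rods \cite{IV,FMP} and in homogenization \cite{OSY,Gr1,SZ}. With high contrast, they are known for isolated inclusions \cite{FJ,BDG} and, in operator norm, for problems in the whole space \cite{CC,CKS}. Recently Cooper and Kamotski \cite{CK} obtained an operator estimate of order $\eps$ for a scalar equation in $\R^3$ with highly anisotropic fibers. We know of no earlier error estimate for the problems of \cite{PaS}, nor of one for elastic fibers that is uniform in $\delta$ and $r$.

Several tools are borrowed. Unfolding and its use for error estimates come from \cite{CDG,Gr1}, and smoothing at the scale of the period from \cite{Gr1,ZP}. The splitting of a rod displacement into a sectionwise rigid part and a remainder is that of Griso \cite{Gr2}. Gaining half a derivative by comparing a minimizer with its displaced copies is an idea of Savar\'e \cite{Sa}.

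Section \ref{setting} describes the two problems and Section \ref{results} states the results. The uniform estimates are proved in Sections \ref{rod} and \ref{hom}. Section \ref{last} deals with the limits of \cite{PaS} and with optimality.

\section{Notation and setting of the problems}\label{setting}

Greek indices run over $\{1,2\}$ and repeated indices are summed. The canonical basis is $(\e_i)$. We write $v'=(v_1,v_2)$, $y^R=(-y_2,y_1)$, $a\odot b=\operatorname{sym}(a\otimes b)$ and $\nabla'u\,y=y_\alpha\partial_\alpha u$, and we identify $y\in\R^2$ with $(y,0)$. Derivatives in $x$ and $y$ are $\partial_i$ and $\partial^y_\alpha$, and
$$Eu=\partial_iu\odot\e_i,\qquad E^yw=\partial_\alpha^yw\odot\e_\alpha .$$

Let $Y,D\subset\R^2$ be bounded connected open sets with Lipschitz boundary, let $K\subset Y$ be compact, and let $I=(0,\ell)$. The parameters are $\eps,\delta,r\in(0,1]$, with $D_r:=rD\subset K$. We set $m=1$ on $D_r$ and $m=\delta$ on $Y\setminus D_r$.

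The space $\Ri=\{y\mapsto a+b\times y:\ a,b\in\R^3\}$ consists of the rigid motions of a cross-section. It is the sum of the in-plane rigid motions and the affine axial displacements. We denote by $P_G$ the $L^2(G)$-orthogonal projection onto $\Ri$. It acts separately on $w'$ and on $w_3$.

In both problems a body $\mathcal B$ consists of fibers $F_\eps$ and a matrix $M_\eps$. Let $H^1_{dd}(\mathcal B)$ be the space of $H^1$ displacements that vanish at $x_3=0$ and $x_3=\ell$. The solution $u^\eps\in H^1_{dd}(\mathcal B)$ is defined by
\begin{equation}\label{pb}
\int_{\mathcal B}(\chi_{F_\eps}+\delta^2\chi_{M_\eps})\,\C^\eps Eu^\eps\cdot E\varphi\,dx=\int_{\mathcal B}f^\eps\cdot\varphi\,dx\qquad\forall\varphi\in H^1_{dd}(\mathcal B).
\end{equation}
Here $f^\eps\in L^2(\mathcal B)^3$. The tensor $\C^\eps$ is measurable, has the usual symmetries, and satisfies $\nu|\xi|^2\le\C^\eps\xi\cdot\xi\le\nu^{-1}|\xi|^2$ for symmetric $\xi$, with $\nu>0$.

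\subsection{The rod problem}
Here $\mathcal B=\eps Y\times I$ and $F_\eps=\eps D_r\times I$. The macroscopic domain is $O=I$, of dimension $n=1$, and its variable is $x=x_3$. We set $\T\varphi(x_3,y)=\varphi(\eps y,x_3)$.

\subsection{The homogenization problem}
Here $Y=(-\frac12,\frac12)^2$, and we may take for $K$ a closed square centered at $0$. The square $\omega=(-\ell,\ell)^2$ is assumed to be tiled by cells $\eps(i+Y)$, $i\in\mathbb Z^2$. We set $\mathcal B=O=\omega\times I$ and $n=3$. The fibers are the sets $\eps(i+D_r)\times I$. The unfolding operator is
$$\T\varphi(x,y)=\varphi(\eps i+\eps y,x_3)\qquad\text{for }x'\in\eps(i+Y).$$

\subsection{Norms and data}
The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(O\times Y)$. In both problems
$$\T E\varphi=\eps^{-1}E^y\T\varphi+\partial_3\T\varphi\odot\e_3,$$
and \eqref{pb} reads $\langle m^2(\T\C^\eps)\T Eu^\eps,\T E\varphi\rangle=\langle\T f^\eps,\T\varphi\rangle$. The energy norm is $\|\varphi\|_\eps=\|m\T E\varphi\|$.

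Displacements are measured in the norm that Korn's inequalities control. For $G=D_r$ put $d=r$, for $G=Y$ put $d=1$, and let
$$[w]_G^2=\int_G\Big(|w_3|^2+d^2\eps^2|w'|^2+d^2|\nabla_yw|^2+\eps^{-2}|\nabla_y(w-P_Gw)|^2\Big)dy .$$
Let $\Hs$ be $H^1(Y)^3$ with the Hilbert norm
$$|w|_\circ^2=[w]_{D_r}^2+\delta^2[w]_Y^2+\iota\,\delta^2\|w\|^2_{L^2(Y)},$$
where $\iota=0$ for the rod and $\iota=1$ for homogenization. The dual norm is $|f|_*=\sup\{\int_Yf\cdot w\,dy:|w|_\circ\le1\}$. The norms of $L^2(O;\Hs)$, $L^2(O;\Hs^*)$ and $H^t(O;\Hs^*)$ are written $\|\cdot\|_\circ$, $\|\cdot\|_*$ and $\|\cdot\|_{*,t}$.

The data of the models are a load $f\in L^2(O\times Y)^3$ and a tensor $\C(x,y)$ with the same symmetries and bounds as $\C^\eps$. We assume that $\C$ is measurable in $y$ and Lipschitz in $x$, uniformly in $y$.

The notation $\lesssim$ hides a constant that depends only on $\ell,Y,D,K,\nu$ and the Lipschitz constant of $\C$. \emph{It never depends on $\eps$, $\delta$ or $r$.} We shall use that
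\begin{equation}\label{offK}
|w|_\circ\lesssim\delta\eps^{-1}\|w\|_{H^1(Y)}\qquad\text{if }w=0\text{ on }K .
\end{equation}
When $\delta=\eps$ and $r=1$, the norm $|w|_\circ$ controls $\nabla_y(w-P_Yw)$ on $Y$ and $\nabla_yw$ on $D$. Poincar\'e's inequality then gives
\begin{equation}\label{critnorm}
\eps\|w'\|_{L^2(Y)}+\|w_3\|_{L^2(Y)}+\|\nabla_yw\|_{L^2(Y)}\lesssim|w|_\circ .
\end{equation}
Thus loads of size $(\eps,\eps,1)$, as in \cite{PaS}, have $\|f\|_*\lesssim1$.

\section{Main results}\label{results}

\subsection{The rod problem}
Let
$$\X=\{w\in L^2(I;H^1(Y)^3):\ P_{D_r}w,\ P_Yw\in H^1_0(I;\Ri)\}.$$
Set $Pw=P_{D_r}w$ on $D_r$ and $Pw=P_Yw$ on $Y\setminus D_r$. The strain of the model and its energy norm are
\begin{equation}\label{strain}
\E w=\eps^{-1}E^yw+\partial_3Pw\odot\e_3,\qquad\|w\|_\X=\|m\E w\| .
\end{equation}
The model problem is to find $w\in\X$ such that
\begin{equation}\label{model}
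\langle m^2\C\E w,\E\bar w\rangle=\langle f,\bar w\rangle\qquad\forall\bar w\in\X .
\end{equation}
The error, and the mismatch between the data of \eqref{pb} and \eqref{model}, are
\begin{align*}
\Err&=\|m(\T Eu^\eps-\E w)\|+\|\T u^\eps-w\|_\circ,\\
\Delta&=\|m(\T\C^\eps-\C)\E w\|+\|\T f^\eps-f\|_* .
\end{align*}

\begin{thm}\label{Trod}
Problem \eqref{model} has a unique solution. For all $\eps,\delta,r$,
\begin{equation}\label{main}
\Err\lesssim\Delta+\sqrt\eps\;\|f\|_*^{1/2}\|f\|_{*,1}^{1/2}.
\end{equation}
For $0\le t<\frac12$, with a constant that depends also on $t$,
\begin{equation}\label{maint}
\Err\lesssim\Delta+\eps^t\|f\|_{*,t}.
\end{equation}
\end{thm}

For the rod one may take $\C=\T\C^\eps$ and $f=\T f^\eps$, provided $\C^\eps$ is Lipschitz in $x_3$. Then $\Delta=0$.

\subsection{The homogenization problem}
Now $\X$ is the space of all $w\in L^2(O;H^1(Y)^3)$ such that
\begin{gather*}
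u:=\int_Yw\,dy\in H^1_{dd}(O),\qquad w-\eps\nabla'u\,y\ \text{ is $Y$-periodic},\\
P_{D_r}w\in L^2(\omega;H^1_0(I;\Ri)).
\end{gather*}
Set $Pw=P_{D_r}w$ on $D_r$ and $Pw=u$ on $Y\setminus D_r$. We keep \eqref{strain}, \eqref{model} and the definitions of $\Err$ and $\Delta$.

\begin{thm}\label{Thom}
Problem \eqref{model} has a unique solution, and \eqref{main} and \eqref{maint} hold for all $\eps,\delta,r$.
\end{thm}

For loads such as gravity, this bounds the relative error.

\begin{cor}\label{Crel}
Let $D=-D$ and $\C^\eps(x)=\C(x,x'/\eps)$, with $\C$ extended periodically in $y$. Let $f^\eps$ be constant in each of the two phases, and $f=\T f^\eps$. Then, for all $\eps,\delta,r$,
$$\|m(\T Eu^\eps-\E w)\|\lesssim\sqrt\eps\,\|m\E w\| .$$
\end{cor}

\begin{rem}
\begin{itemize}
\item If $\C^\eps(x)=\C(x,x'/\eps)$, the first term of $\Delta$ is $\lesssim\eps\|f\|_*$. If $\T f^\eps$ is the average of $f$ in $x'$ over each cell, the second is $\lesssim\min(\|f\|_*,\eps\|f\|_{*,1})$. With such data $\Delta$ can be dropped from \eqref{main}.
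\item Only $u$ and $P_{D_r}w=a+b\times y$ are differentiated in $x$. The rest of $w$ is found from a problem on the cell. What remains is a continuum with a mean displacement $u$, a fiber displacement $a$ and a fiber rotation $b$. Non-local terms appear when $a$ and $b$ are eliminated.
\item The parameter range contains classical homogenization ($\delta=r=1$) and the scalings for linear elastic stiff fibers in \cite{PaS,BB,Be1,BG,PS}. Boundary conditions vary among those papers, and we identify the limit only in the case of \cite{PaS}.
\end{itemize}
\end{rem}

\subsection{The scaling $\delta=\eps$, $r=1$}
Assume that $\int_Dy\,dy=0$, and write $f^\eps=(\eps g^\eps_1,\eps g^\eps_2,g^\eps_3)$. We state the two limit problems of \cite{PaS} together; for the rod, omit $x'$, $\omega$ and the periodicity condition. Let $\X_0$ be the space of triples $\s=(U,Z,\psi)$ such that:
\begin{itemize}
\item $U=(U_1,U_2,0)$, with $U_\alpha\in H^1(O)\cap L^2(\omega;H^2_0(I))$;
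\item $Z\in L^2(O;H^1(Y)^3)$, the field $Z-\nabla'U\,y$ is periodic, and on $D$ we have $Z=(\vartheta y^R,\xi-y_\alpha\partial_3U_\alpha)$ with $\vartheta,\xi\in L^2(\omega;H^1_0(I))$;
\item $\psi\in L^2(O;H^1(D)^3)$, and $\psi(x,\cdot)$ is orthogonal in $L^2(D)$ to $\ker E^y$.
\end{itemize}
Set
$$\Es\s=E^y\psi+\partial_3Z\odot\e_3\ \text{ on }D,\qquad\Es\s=E^yZ+\partial_3U\odot\e_3\ \text{ on }Y\setminus D .$$
Given $g\in L^2(O\times Y)^3$, the limit $\s\in\X_0$ solves
\begin{equation}\label{limit}
\langle\C\Es\s,\Es\bar\s\rangle=\langle g_\alpha,\bar U_\alpha\rangle+\langle g_3,\bar Z_3\rangle\qquad\forall\bar\s\in\X_0 .
\end{equation}
In the notation of \cite{PaS}, $U_\alpha=u_\alpha$ and $\psi=(w_1,w_2,v_3)$. Moreover $Z=(\vartheta y^R+z',u_3+z_3)$ for the rod, and $Z=(\nabla'u'\,y+u^1,u_3)$ for homogenization. The axial regularity of $u_3$, written in \cite{PaS} for $y\in Y$, is required here only for $y\in D$, which is where it is proved there.

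\begin{thm}\label{Tcrit}
Let $\delta=\eps$, $r=1$ and $\Delta_0=\|(\T\C^\eps-\C)\Es\s\|+\|\T g^\eps-g\|$. In both problems,
\begin{multline*}
\|m\T Eu^\eps-\Es\s\|+\|\eps(\T u^\eps)'-U'\|+\|\T u_3^\eps-Z_3\|+\|\nabla_y(\T u^\eps-Z)\|\\
\lesssim\Delta_0+\sqrt\eps\,\|g\|^{1/2}\big(\|g\|+\|\nabla_xg_3\|\big)^{1/2}.
\end{multline*}
\end{thm}

\begin{rem}
\begin{itemize}
\item If $\C^\eps=\C(x,x'/\eps)$ and $g^\eps=g(x,x'/\eps)$, with $g$ Lipschitz in $x$ uniformly in $y$, then $\Delta_0=O(\eps)$.
\item No regularity of $g'$ is needed. For an arbitrary transverse load we may take $g=\T g^\eps$, and we obtain the rate $\sqrt\eps$ in operator norm on $L^2$.
\item The convergence of the strains proved in \cite{PaS} follows, also when $\C$ is only measurable in $x$. Under the hypotheses of \cite{PaS}, $\T\C^\eps\to\C$ in measure and $\T g^\eps\to g$ in $L^2$. Apply the theorem with $\C$ and $g$ mollified in $x$, let $\eps\to0$, and then remove the mollification. This is legitimate because, as the proof shows, the factor in front of $\Delta_0$ does not involve the Lipschitz constant.
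\end{itemize}
\end{rem}

\subsection{Optimality}

\begin{thm}\label{Tsharp}
Let $\C^\eps=\C$ be constant. In both problems and for all $\eps,\delta,r$, there are nonzero smooth loads, with $\Delta=0$, of the following two kinds:
\begin{itemize}
\item[(i)] $f$ does not depend on $x$, and $\|m(\T Eu^\eps-\E w)\|\gtrsim\sqrt\eps\,\|f\|_{*,1}$;
\item[(ii)] $\|m(\T Eu^\eps-\E w)\|\gtrsim\eps^t\|f\|_{*,t}$ for every $t\in[0,1]$.
\end{itemize}
If $\C$ is isotropic, $\delta=\eps$ and $r=1$, these loads are axial. The same lower bounds then hold for $\|m\T Eu^\eps-\Es\s\|$, in terms of the $H^t(O;L^2(Y))$ norms of $g$. In that case the load $g$ in {\rm(i)} does not depend on $\eps$, and also $\|\T u^\eps_3-Z_3\|\gtrsim\sqrt\eps\,\|g\|$.
\end{thm}

So the exponents in \eqref{main}, \eqref{maint} and Theorem \ref{Tcrit} are optimal. By (ii) with $t=0$, there is no convergence in operator norm for general $L^2$ loads. We do not study whether weaker quantities, such as local averages of $u^\eps$, converge faster.

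\section{The rod problem: proofs of the main results}\label{rod}

The lemmas of this section will serve for both problems. We use without comment the inequalities of Korn and Poincar\'e on fixed Lipschitz domains and their dilates.

\begin{lem}\label{Lsec}
Let $G$ be $D_r$ or $Y$.
\begin{itemize}
\item[(i)] If $w\in H^1(G)^3$, $p\in\Ri$ and $e=\eps^{-1}E^yw+p\odot\e_3$, then
$$\|w-P_Gw\|_{H^1(G)}\lesssim\eps\|e\|_{L^2(G)}.$$
\item[(ii)] Let $w\in L^2(I;H^1(G)^3)$ with $P_Gw=a+b\times y\in H^1_0(I;\Ri)$. Set $e=\eps^{-1}E^yw+\partial_3P_Gw\odot\e_3$ and $\gamma=\partial_3a-\eps^{-1}b\times\e_3$. Then
$$\int_I\big([w]_G^2+d^2|\gamma|^2+d^4|\partial_3b|^2\big)dx_3\lesssim\|e\|^2_{L^2(I\times G)}.$$
\item[(iii)] If $w\in H^1(I\times G)^3$ vanishes at both ends, the field $e$ of {\rm(ii)} satisfies
$$\|e\|_{L^2(I\times G)}\lesssim\|\eps^{-1}E^yw+\partial_3w\odot\e_3\|_{L^2(I\times G)}.$$
\end{itemize}
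\end{lem}

\begin{proof}
(i) The bound on $(w-P_Gw)'$ is the plane Korn inequality. Next,
$$2e_{\alpha3}=\eps^{-1}\partial^y_\alpha w_3+c_\alpha+\kappa y^R_\alpha,\qquad\text{where }p'=c+\kappa y^R .$$
Fix $\zeta\in C_c^\infty(G/d)$ with $\int\zeta=1$ and integrate against $(\nabla\zeta)^R(y/d)$. This field is orthogonal to gradients, so $d^2|\kappa|\lesssim\|e\|_{L^2(G)}$. Hence $\nabla_yw_3$ differs from a constant by $\lesssim\eps\|e\|_{L^2(G)}$ in $L^2(G)$. The claim follows, since $1-P_G$ annihilates affine axial fields and, by scaling, is uniformly bounded for the $H^1$ seminorm.

(ii) By (i), the field
$$\eps^{-1}E^yP_Gw+\partial_3P_Gw\odot\e_3=(\gamma+\partial_3b\times y)\odot\e_3$$
has $L^2(G)$ norm $\lesssim\|e\|_{L^2(G)}$. That norm is comparable to $d|\gamma|+d^2|\partial_3b|$. Integrating from $x_3=0$, we bound $d^2b$, then $da_3$ and $\eps d^2a'$, in $L^2(I)$. These quantities control $[P_Gw]_G$, and (i) controls $[w-P_Gw]_G$.

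(iii) Extend $w$ by zero and cut the cylinder $\eps G\times\R$ into pieces of length $d\eps$. On each piece, Korn's inequality bounds $\partial_3w$ by the strain, after a rigid displacement has been subtracted. The operator $1-P_G$ annihilates that displacement and commutes with $\partial_3$. Summing over the pieces, we bound $\partial_3(w-P_Gw)$ by the strain.
\end{proof}

\begin{lem}\label{Ljump}
Let $w\in H^1(Y)^3$ and $p^0,p\in\Ri$. Set $e^0=\eps^{-1}E^yw+p^0\odot\e_3$ and $e=e^0+\chi_{D_r}p\odot\e_3$. Then $\|e^0\|_{L^2(Y)}\lesssim\|e\|_{L^2(Y)}$.
\end{lem}

\begin{proof}
The components $\alpha\beta$ coincide. The function $e^0_{33}$ is affine and equals $e_{33}$ on the fixed open set $Y\setminus K$. It remains to bound $p'$ in $L^2(D_r)$.

The vector $(2e^0_{\alpha3})$ is a gradient plus $\kappa y^R$. Testing in $Y\setminus K$ as in Lemma \ref{Lsec}(i) gives $|\kappa|\lesssim\|e\|_{L^2(Y)}$. Write $p'=(\nabla Q)^R$, with $Q$ a polynomial of degree at most two and $Q(0)=0$. Fix a smooth $\zeta_D$, equal to $1$ on $D$ and supported within distance $\frac12\operatorname{dist}(K,\partial Y)$ of $D$. The field $\hat p=\big(\nabla(Q\,\zeta_D(\cdot/r))\big)^R$ is divergence free, has compact support in $Y$, and equals $p'$ on $D_r$. By scaling, $\|\hat p\|_{L^2(Y)}\lesssim\|p'\|_{L^2(D_r)}$. Therefore
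$$\|p'\|^2_{L^2(D_r)}=\int_Y(2e_{\alpha3}-\kappa y_\alpha^R)\hat p_\alpha\,dy\lesssim\|e\|_{L^2(Y)}\|p'\|_{L^2(D_r)}.\qedhere$$
\end{proof}

For the rod, apply Lemma \ref{Lsec} on $D_r$. Then apply it on $Y$, using Lemma \ref{Ljump} with $p^0=\partial_3P_Yw$ and the inequality $m\ge\delta$. For $w\in\X$ and $\varphi\in H^1_{dd}(\mathcal B)$ we obtain
\begin{gather}
\|w\|_\circ\lesssim\|w\|_\X,\qquad\|\T\varphi\|_\circ\lesssim\|\varphi\|_\eps,\label{apriori}\\
\|m(w-Pw)\|\lesssim\eps\|w\|_\X,\qquad\|m(\T\varphi-P\T\varphi)\|\lesssim\eps\|\varphi\|_\eps.\label{remainder}
\end{gather}
For fixed parameters, $\|\cdot\|_\X$ controls all the norms in the definition of $\X$. So $\X$ is complete, \eqref{model} is well posed, and its solution satisfies $\|w\|_\X\lesssim\|f\|_*$.

\subsection*{Dilations}
Assume $\eps\le\ell/32$ and set
$$\lambda=1-16\eps/\ell,\qquad\mu=1+16\eps/\ell,\qquad B=\operatorname{diag}(1,1,\mu).$$
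Let $A=\mu$ for the rod and $A=\operatorname{diag}(\lambda,\lambda,\mu)$ for homogenization. With $x_0$ the center of $O$, define
$$\Phi_h(x)=x_0+A(x+h-x_0)\quad(h\in\R^n,\ |h|\le4\eps),\qquad\Phi=\Phi_0 .$$
The map $\Phi_h$ moves the points of $O$ by $O(\eps)$. It sends $I$ onto a larger interval and $\omega$ into itself. The set $\Sigma_h=O\setminus\Phi_h(O)$ is empty for the rod. For homogenization it is the product of $I$ with a boundary strip of $\omega$ of width $O(\eps)$.

Fields are extended by zero for $x_3\notin I$, and composition with $\Phi_h$ acts on $x$ only. For the rod we put
$$Sw=B\,w\circ\Phi,\qquad S_hw=(Sw)(\cdot+h).$$
The matrix $B$ commutes with $P$, and $\E Sw=B\,(\E w\circ\Phi)\,B$. Hence $S_hw\in\X$ and
\begin{gather}
\|m(\E S_hw-\E w\circ\Phi_h)\|+\|S_hw-w\circ\Phi_h\|_\circ\lesssim\eps\|w\|_\X,\label{cov}\\
\|\chi_{\Sigma_h}w\|_\circ\lesssim\|\chi_{\Sigma_h}m\E w\|+\sqrt\eps\,\|w\|_\X.\label{strip}
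\end{gather}
The last inequality is trivial for the rod.

If $\sigma$ is a function on $O$ with values in a Hilbert space, we extend it by zero to $\R^n$ and set
$$\osc\sigma=\eps\|\sigma\|_{L^2}+\sup_{|h|\le4\eps}\|\sigma\circ\Phi_h-\sigma\|_{L^2(\R^n)} .$$

\begin{lem}\label{Lreg}
In either problem, assume \eqref{apriori}, \eqref{cov} and \eqref{strip}. Let $w$ solve \eqref{model}, let $\eta^2=\eps\|f\|_*\|f\|_{*,1}$, and suppose that $\eps\|f\|_{*,1}\le\|f\|_*$. Then
$$\sup_{|h|\le4\eps}\|S_hw-w\|_\X+\osc(m\C\E w)+\osc f\lesssim\eta,$$
where $m\C\E w$ takes values in $L^2(Y)$ and $f$ in $\Hs^*$.
\end{lem}

\begin{proof}
Note that $\sqrt\eps\,\|w\|_\X+\eps\|f\|_{*,1}\lesssim\eta$. By the one-dimensional trace inequality, the norm of $f$ on the set of points within distance $O(\eps)$ of $\partial O$ is $\lesssim\eta$. Since $O$ is convex, the norm of $f\circ\Phi_h-f$ on $O\cap\Phi_h^{-1}(O)$ is $\lesssim\eps\|f\|_{*,1}$. Thus $\osc f\lesssim\eta$.

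Let $\mathcal A(w)=\langle m^2\C\E w,\E w\rangle$ and $N=\|\chi_{\Sigma_h}m\E w\|$. Use \eqref{cov}, change variables, and recall that $\det A=1+O(\eps)$ and that $\C$ is Lipschitz in $x$. The integral over $\Sigma_h$ is lost in the change of variables, so
$$\mathcal A(S_hw)\le\mathcal A(w)-\nu N^2+c\,\eta^2 .$$
The same change of variables and \eqref{strip} give
$$|\langle f,S_hw-w\rangle|\lesssim\eps\|f\|_{*,1}\|w\|_\X+\|\chi_{\Sigma_h}f\|_*\|\chi_{\Sigma_h}w\|_\circ\lesssim\eta^2+\eta N .$$
By \eqref{model}, $\mathcal A(S_hw-w)=\mathcal A(S_hw)-\mathcal A(w)-2\langle f,S_hw-w\rangle$. Therefore $\|S_hw-w\|_\X^2+N^2\lesssim\eta^2+\eta N$, and so $\|S_hw-w\|_\X+N\lesssim\eta$.

With \eqref{cov}, this bounds $m(\E w\circ\Phi_h-\E w)$ on $O$. Outside $O$ this difference vanishes unless $\Phi_h(x)\in\Sigma_h$, so its norm there is $\lesssim N$. Hence $\osc(m\E w)\lesssim\eta$. Multiplication by the Lipschitz tensor $\C$ preserves this bound.
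\end{proof}

\subsection*{Smoothing}
Let $\rho_\eps$ be a standard even mollifier on $\R^n$, supported in $\{|x|\le\eps\}$. With $w$ as in Lemma \ref{Lreg}, set $\tilde w=\rho_\eps*Sw$. This field is smooth in $x$ and vanishes near $x_3=0$ and $x_3=\ell$.

Let $L$ be a linear operator that is local in $x$, commutes with translations in $x$, and satisfies $\|L\bar w\|\lesssim\|\bar w\|_\X$ on $\X$. Let $\hat x=\hat x(x,y)$ be measurable, with $|\hat x-x|\le2\eps$. We have
$$(L\tilde w)(\hat x,y)=\int\rho_\eps(\hat x-x-h)\,(LS_hw)(x,y)\,dh .$$
The kernel is supported in $|h|\le3\eps$, is $\lesssim\eps^{-n}$, and has integral $1$. The kernel $\eps\nabla\rho_\eps$ has the same support and bound, and integral $0$. Subtracting $Lw$ under the integral sign, we deduce from Lemma \ref{Lreg} that
\begin{equation}\label{sample}
\|(L\tilde w)(\hat x,y)-Lw\|+\eps\|(\nabla_xL\tilde w)(\hat x,y)\|\lesssim\eta .
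\end{equation}
In the same way, $\|\tilde w(\hat x,\cdot)-w\|_\circ\lesssim\eta$ if $\hat x$ does not depend on $y$.

Now fix $\varphi\in H^1_{dd}(\mathcal B)$ with $\|\varphi\|_\eps\le1$. Call a function $\phi$ on $\Phi(O)$, with values in a Hilbert space, \emph{tame} if $\eps^{|j|}\|\partial_x^j\phi\|_{L^2(\Phi(O))}\lesssim1$ for every multi-index $j$, with a constant that may depend on $j$. Call it \emph{negligible} if it is a sum of terms $\eps\phi$ and $\eps\partial_i\phi$ with $\phi$ tame. Negligible functions are tame, and so is the mollification of a function bounded in $L^2$.

\begin{lem}\label{Lpair}
Let $\sigma$ and $\phi$ be functions on $O$ with values in dual Hilbert spaces, and let $\|\phi\|_{L^2}\lesssim1$. If $\bar\phi-\rho_\eps*\phi$ is negligible, then
$$\Big|\int_O\sigma\cdot(\bar\phi\circ\Phi-\phi)\,dx\Big|\lesssim\osc\sigma .$$
\end{lem}

\begin{proof}
Comparing $\sigma\circ\Phi_h$ with $\sigma\circ\Phi$ gives $\|\sigma(\cdot+k)-\sigma\|_{L^2}\lesssim\osc\sigma$ for $|k|\le2\eps$. Hence
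$$\|\rho_\eps*\sigma-\sigma\|_{L^2}+\eps\|\nabla\rho_\eps*\sigma\|_{L^2}\lesssim\osc\sigma .$$
If $\bar\phi=\rho_\eps*\phi$, the integral equals $\int\big((\det A)^{-1}\rho_\eps*(\sigma\circ\Phi^{-1})-\sigma\big)\cdot\phi$, which is $\lesssim\osc\sigma$. A term $\eps\phi_0$ with $\phi_0$ tame contributes $\lesssim\eps\|\sigma\|_{L^2}$. For a term $\eps\partial_i\phi_0$, extend $\phi_0\circ\Phi$ from the box $O$ to $\R^n$ by reflection and cut-off; this extension is bounded in $L^2$ and in $H^1$. Then replace $\sigma$ by $\rho_\eps*\sigma$ and integrate by parts in $\R^n$. Each of these two operations costs $\lesssim\osc\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trod}]
\emph{Step 1: reduction to two defects.} Define
\begin{multline*}
\mathcal N(f)=\inf_{v\in H^1_{dd}(\mathcal B)}\big(\|m(\T Ev-\E w)\|+\|\T v-w\|_\circ\big)\\
+\sup_{\|\varphi\|_\eps\le1}\big|\langle m^2\C\E w,\T E\varphi\rangle-\langle f,\T\varphi\rangle\big| .
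\end{multline*}
This is a seminorm in $f$, and $\mathcal N(f)\lesssim\|f\|_*$. By \eqref{pb},
\begin{align*}
\langle m^2(\T\C^\eps)\T E(u^\eps-v),\T E\varphi\rangle
={}&\langle\T f^\eps-f,\T\varphi\rangle+\langle m^2(\C-\T\C^\eps)\E w,\T E\varphi\rangle\\
&+\langle f,\T\varphi\rangle-\langle m^2\C\E w,\T E\varphi\rangle\\
&+\langle m^2(\T\C^\eps)(\E w-\T Ev),\T E\varphi\rangle .
\end{align*}
Taking $\varphi=u^\eps-v$ and using \eqref{apriori}, we get $\Err\lesssim\Delta+\mathcal N(f)$. So \eqref{main} follows once we show that $\mathcal N(f)\lesssim\eta$. If $\eps>\ell/32$ or $\eps\|f\|_{*,1}>\|f\|_*$, then $\|f\|_*\lesssim\eta$ and there is nothing to prove. Otherwise Lemma \ref{Lreg} applies.

\emph{Step 2: an admissible displacement.} Define $v$ by $\T v=\tilde w$. Then
$$\T Ev=\E\tilde w+\partial_3(\tilde w-P\tilde w)\odot\e_3 .$$
By \eqref{remainder} we may use \eqref{sample} with $L=\eps^{-1}m(1-P)$, as well as with $L=m\E$. Hence the infimum in $\mathcal N(f)$ is $\lesssim\eta$.

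\emph{Step 3: a test field.} Let $\|\varphi\|_\eps\le1$ and $\bar w=W:=\rho_\eps*\T\varphi$. Then
$$\E\bar w=\rho_\eps*\T E\varphi+\partial_3(P\bar w-W)\odot\e_3 .$$
In view of \eqref{remainder},
\begin{equation}\label{negl}
\begin{gathered}
m(\E\bar w-\rho_\eps*\T E\varphi)\ \text{ is negligible in }L^2(Y),\\
\bar w-\rho_\eps*\T\varphi\ \text{ is negligible in }\Hs .
\end{gathered}
\end{equation}
The field $\bar w$ vanishes for $x_3\notin[-\eps,\ell+\eps]$, while $\Phi$ maps $I$ onto $(-8\eps,\ell+8\eps)$. Thus
\begin{equation}\label{covbar}
S\bar w\in\X,\qquad\|m(\E S\bar w-\E\bar w\circ\Phi)\|+\|S\bar w-\bar w\circ\Phi\|_\circ\lesssim\eps .
\end{equation}
Use $S\bar w$ as a test field in \eqref{model}. By \eqref{negl}, \eqref{covbar} and Lemmas \ref{Lreg} and \ref{Lpair}, the left side is $\langle m^2\C\E w,\T E\varphi\rangle+O(\eta)$ and the right side is $\langle f,\T\varphi\rangle+O(\eta)$. This proves \eqref{main}.

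\emph{Step 4: rough loads.} Expand $f$ in a cosine series on the box $O$, and group the terms into dyadic blocks $f_j$, $j\ge0$. Then $\|f_j\|_*\lesssim2^{-jt}\|f\|_{*,t}$ and $\|f_j\|_{*,1}\lesssim2^j\|f_j\|_*$. For $0<t<\frac12$,
$$\mathcal N(f)\le\sum_j\mathcal N(f_j)\lesssim\sum_j2^{-jt}\min\big(1,(2^j\eps)^{1/2}\big)\|f\|_{*,t}\lesssim\eps^t\|f\|_{*,t}.$$
The case $t=0$ was noted in Step 1.
\end{proof}

\section{The homogenization problem: proofs of the main results}\label{hom}

Write $K=[-d_0,d_0]^2$. Let $\pi_0$ be the odd continuous function that vanishes on $[0,d_0]$, is affine on $[d_0,\frac12]$, and has $\pi_0(\frac12)=\frac12$. Set $\pi(y)=(\pi_0(y_1),\pi_0(y_2))$. Then $\pi=0$ on $K$, $\int_Y\pi\,dy=0$, and $y-\pi(y)$ is periodic. For $w\in\X$, the field
$$w^\sharp=w-\eps\nabla'u\,\pi$$
is periodic, has mean $u$, and equals $w$ on $K$.

\begin{lem}\label{Lhom}
Estimates \eqref{apriori} and \eqref{strip} hold. Moreover $\delta\|\varphi\|_{H^1(O)}\lesssim\|\varphi\|_\eps$, and
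\begin{equation}\label{apriorihom}
\delta\|u\|_{H^1(O)}+\delta\eps^{-1}\|\nabla_yw\|+\eps^{-1}\|m(w^\sharp-Pw)\|\lesssim\|w\|_\X .
\end{equation}
\end{lem}

\begin{proof}
The bounds on $\varphi$ follow from Korn's inequality in $O$ and from Lemma \ref{Lsec}, applied in each cell with $G=D_r$ and with $G=Y$.

Write $w=u+\eps\nabla'u\,y+\eps\phi$, with $\phi$ periodic and of zero mean. In Lemma \ref{Ljump} take $p^0=\partial_3u$ and $e=\E w$, so that $e^0=Eu+E^y\phi$. These two terms are orthogonal in $L^2(Y)$. The periodic Korn inequality thus gives, for a.e.\ $x$,
$$|Eu|+\|\phi\|_{H^1(Y)}\lesssim\|\E w\|_{L^2(Y)} .$$
Korn's inequality in $O$ and Lemma \ref{Lsec}(i) on $D_r$ now yield \eqref{apriorihom}.

The field $(1-P_Y)(\nabla'u\,y)$ depends only on $(Eu)_{\alpha\beta}$. Therefore
$$[w]_Y+\|w\|_{L^2(Y)}\lesssim|u|+\eps|\nabla'u|+\|\E w\|_{L^2(Y)} .$$
Apply Lemma \ref{Lsec}(ii) on $D_r$ for each $x'$. For every measurable set $\Sigma=\omega_0\times I\subset O$ we obtain
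$$\|\chi_\Sigma w\|_\circ\lesssim\|\chi_\Sigma m\E w\|+\delta\|u\|_{L^2(\Sigma)}+\eps\|w\|_\X .$$
With $\Sigma=O$ this gives \eqref{apriori}. With $\Sigma=\Sigma_h$ it gives \eqref{strip}, since $\|u\|_{L^2(\Sigma_h)}\lesssim\sqrt\eps\,\|u\|_{H^1(O)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thom}]
Well-posedness follows from Lemma \ref{Lhom}, as for the rod. We now define
$$Sw=B\big(w+(\lambda-1)\eps\nabla'u\,\pi\big)\circ\Phi,\qquad S_hw=(Sw)(\cdot+h).$$
The mean of $Sw$ is $Bu\circ\Phi$. Hence $(Sw)^\sharp=Bw^\sharp\circ\Phi$ is periodic, and $PSw=B(Pw)\circ\Phi$. It follows that $S_hw\in\X$ and
\begin{equation}\label{ES}
\E Sw=B\,\big[\big(\E w+(\lambda-1)E^y(\nabla'u\,\pi)\big)\circ\Phi\big]\,B .
\end{equation}
The terms containing $\pi$ vanish on $K$, so \eqref{cov} follows from \eqref{offK} and \eqref{apriorihom}. Consequently Lemma \ref{Lreg} and \eqref{sample} are available. Steps 1 and 4 of the proof of Theorem \ref{Trod} are unchanged. We redo the other two.

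\emph{Step 2: an admissible displacement.} For $x'\in\eps(i+Y)$ put
$$x_c=(\eps i,x_3),\qquad\hat x=(\eps i+\eps\pi(y),x_3),\qquad\T v(x,y)=\tilde w^\sharp(\hat x,y).$$
On a face shared by two cells, the two values of $\hat x$ agree. Since $\tilde w^\sharp$ is periodic in $y$ and smooth in $x$, we have $v\in H^1_{dd}(O)$. Let $q=\tilde w^\sharp-P\tilde w$. Recall that $\nabla\pi=0$ on $D_r$, and that off $D_r$ the field $P\tilde w$ is the mean of $\tilde w$. The chain rule gives the exact formula
$$\T Ev=\big(\E\tilde w+\partial^y_\alpha\pi_\beta\,\partial_\beta q\odot\e_\alpha+\partial_3q\odot\e_3\big)(\hat x,y).$$
By \eqref{sample} with $Lw=m\E w$ and with $Lw=\eps^{-1}m(w^\sharp-Pw)$, we get $\|m(\T Ev-\E w)\|\lesssim\eta$.

The field $z=\T v-\tilde w(x_c,\cdot)$ vanishes on $K$, and
$$\partial^y_\alpha z=(\partial^y_\alpha\tilde w)(\hat x,y)-(\partial^y_\alpha\tilde w)(x_c,y)+\eps\,\partial_\alpha^y\pi_\beta\,(\partial_\beta q)(\hat x,y).$$
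Use \eqref{offK}, Poincar\'e's inequality, and \eqref{sample}, now also with $L=\delta\eps^{-1}\nabla_y$. We find $\|z\|_\circ\lesssim\delta\eps^{-1}\|\nabla_yz\|\lesssim\eta$. As $\|\tilde w(x_c,\cdot)-w\|_\circ\lesssim\eta$, the infimum in $\mathcal N(f)$ is $\lesssim\eta$.

\emph{Step 3: a test field.} Let $\|\varphi\|_\eps\le1$ and $W=\rho_\eps*\T\varphi$. The set $\Phi(O)$ stays at distance $16\eps$ from the lateral boundary. For $x\in\Phi(O)$ define
$$\bar u(x)=\int_YW(x-\eps\pi(y),y)\,dy,\qquad\bar w(x,y)=W(x-\eps\pi(y),y)+\eps\nabla'\bar u(x)\,\pi(y).$$
Because $\varphi$ has no jump between cells, $W(x,y+\e_\alpha)=W(x+\eps\e_\alpha,y)$ on the face $y_\alpha=-\frac12$. Hence $W(x-\eps\pi(y),y)$ is periodic in $y$. So $\bar w$ has mean $\bar u$, and $\bar w^\sharp$ is periodic. Furthermore,
$$\bar w-W=\eps\,\partial_\alpha\Gamma_\alpha,\qquad\Gamma_\alpha(x,y)=\pi_\alpha(y)\Big(\bar u(x)-\int_0^1W(x-t\eps\pi(y),y)\,dt\Big),$$
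and therefore
\begin{equation}\label{Ebar}
\E\bar w=\rho_\eps*\T E\varphi+\partial_\alpha E^y\Gamma_\alpha+\partial_3(P\bar w-W)\odot\e_3 .
\end{equation}

We estimate these terms. Consider $W(x-t\eps\pi(y),y)$ and its gradient in $y$. Their derivatives $\partial_x^j$ are integrals of $\T\varphi(x+h,y)$ and $\eps\T\nabla\varphi(x+h,y)$, over $|h|\le2\eps$, against kernels $\lesssim\eps^{-3-|j|}$. They involve only the values of $\varphi$ in the cube $Q(x)$ of center $x$ and side $8\eps$. The fields $W-\bar u$, $\Gamma_\alpha$ and $\nabla\bar u$ do not change when a constant is added to $\varphi$. Poincar\'e's inequality in $Q(x)$ thus gives
$$\eps^{|j|}\Big(\|\partial_x^j(W-\bar u)\|_{H^1(Y)}+\|\partial^j_x\Gamma_\alpha\|_{H^1(Y)}+\eps|\partial_x^j\nabla\bar u|\Big)\lesssim\eps\Big(\eps^{-3}\int_{Q(x)}|\nabla\varphi|^2\Big)^{1/2}.$$
Since $\delta\|\varphi\|_{H^1}\lesssim1$, the fields $\delta\eps^{-1}(W-\bar u)$ and $\delta\eps^{-1}\Gamma_\alpha$ are tame in $H^1(Y)$, and $\delta\nabla\bar u$ is tame.

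On $D_r$ we have $\Gamma_\alpha=0$ and $W-P\bar w=\rho_\eps*(1-P_{D_r})\T\varphi$. By Lemma \ref{Lsec}, this last field, divided by $\eps$, is tame in $H^1(D_r)$. Off $D_r$ we have $W-P\bar w=W-\bar u$. Now \eqref{Ebar} and \eqref{offK} give \eqref{negl}, and \eqref{ES} gives \eqref{covbar}. We conclude as for the rod.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Crel}]
Here $f$ does not depend on $x$, and $\Delta\lesssim\eps\|f\|_*$. It suffices to show that $|f|_*\lesssim\|w\|_\X$.

Let $f\ne0$, and let $z\in\Hs$ satisfy $|z|_\circ=1$ and $\int_Yf\cdot z=|f|_*$. By uniqueness $z$ is even, so $P_Yz=z_0$ and $P_{D_r}z=a$ are constants. Multiply $z-z_0$ by an even cut-off function equal to $1$ on $K$, and restore the mean with an even bump supported in $Y\setminus K$. The new field, still called $z$, is periodic. By \eqref{offK} it has $|z|_\circ\lesssim1$, and $\int_Yf\cdot z$ has not changed.

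Fix $\theta\in C_c^\infty(I)$ with $\int\theta=1$, take $\zeta_D$ even, and set
$$\bar w=\theta z-\eps\,\partial_3\theta\;\zeta_D(y/r)\,(y\cdot a')\,\e_3\in\X .$$
On $D_r$,
$$\E\bar w=\eps^{-1}\theta E^yz+(a_3\partial_3\theta-\eps\,y\cdot a'\,\partial_3^2\theta)\,\e_3\otimes\e_3,$$
whose $L^2$ norm is $\lesssim[z]_{D_r}$. Off $D_r$, the norm of $\E\bar w$ is
$$\lesssim\eps^{-1}\|\nabla_yz\|_{L^2(Y)}+|z_0|+r|a|\lesssim[z]_Y+\|z\|_{L^2(Y)} .$$
Thus $\|\bar w\|_\X\lesssim1$, and \eqref{model} gives $|\omega|\,|f|_*=\langle f,\bar w\rangle\lesssim\|w\|_\X$.
\end{proof}

\section{The non-local limit and optimality: proofs}\label{last}

\begin{proof}[Proof of Theorem \ref{Tcrit}]
We follow the same steps with $\Es\s$ in place of $m\E w$, with $f=(\eps g_1,\eps g_2,g_3)$, and with $\eta^2=\eps\|g\|(\|g\|+\|\nabla_xg_3\|)$. For the rod we set $\pi=0$ and $\hat x=x$. We extend $\psi$ to $Y$ by a fixed bounded linear operator $H^1(D)\to H^1_0(Y)$.

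\emph{A priori estimate.} Put
$$|\s|=|U|+|\nabla U|+|\partial_3^2U|+|\partial_3\xi|+|\partial_3\vartheta|+\|Z\|_{H^1(Y)}+\|\psi\|_{H^1(D)} .$$
Lemma \ref{Lsec}(i) with $\eps=1$ bounds $\psi-P_D\psi$ by $\Es\s$. We have $P_D\psi=(y\cdot c)\e_3$ for some $c\in\R^2$. The remaining part of $\Es\s$ on $D$ is
$$\big(c+\partial_3\vartheta\,y^R,\ \partial_3\xi-y_\alpha\partial_3^2U_\alpha\big)\odot\e_3,$$
which controls $c$, $\partial_3\vartheta$, $\partial_3\xi$ and $\partial_3^2U$. Since $E^yZ+\partial_3U\odot\e_3=0$ on $D$, Korn's inequality in $Y$ then controls $Z$. Finally, periodicity gives $\partial_\alpha U=\int_Y\partial^y_\alpha Z\,dy$. Thus, for a.e.\ $x'$,
\begin{equation}\label{apriori0}
\int_I|\s|^2dx_3\lesssim\int_I\int_Y|\Es\s|^2\,dy\,dx_3 .
\end{equation}
In particular \eqref{limit} is well posed. By Step 1 and \eqref{critnorm}, it suffices to bound the two defects. As there, we may assume $\eps\le\ell/32$ and $\eps\|\nabla_xg_3\|\le\|g\|$.

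\emph{Regularity.} Define
$$S\s=\big(U,\ B(Z+(\lambda-1)\nabla'U\,\pi),\ B\psi\big)\circ\Phi,\qquad S_h\s=(S\s)(\cdot+h).$$
Then $S_h\s\in\X_0$. Its strain differs from $\Es\s\circ\Phi_h$ by $O(\eps)\,|\s|\circ\Phi_h$ in $L^2(Y)$, and the same holds for its components. Repeat the proof of Lemma \ref{Lreg} with $(g_3,Z_3)$ in place of $(f,w)$, using \eqref{apriori0} on $\Sigma_h$. The transverse load adds only the term
$$|\langle g_\alpha,U_\alpha\circ\Phi_h-U_\alpha\rangle|\lesssim\eps\|g\|\,\|\nabla U\|\lesssim\eta^2 .$$
We obtain $\|\Es(S_h\s-\s)\|+\osc(\C\Es\s)+\osc g_3\lesssim\eta$. Hence \eqref{sample} holds for $\tilde\s=\rho_\eps*S\s$.

\emph{An admissible displacement.} Let $q=\tilde Z-\nabla'\tilde U\,\pi+\eps\tilde\psi$, and define $v$ by $\T v=(\eps^{-1}\tilde U+q)(\hat x,y)$. As before, $v\in H^1_{dd}(\mathcal B)$. With the right sides evaluated at $(\hat x,y)$,
\begin{align*}
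\T Ev&=\eps^{-1}(E^y\tilde Z+\partial_3\tilde U\odot\e_3)+E^y\tilde\psi+\partial^y_\alpha\pi_\beta\,\partial_\beta q\odot\e_\alpha+\partial_3q\odot\e_3,\\
\partial^y_\alpha\T v&=\partial^y_\alpha\tilde Z+\eps\,\partial^y_\alpha\tilde\psi+\eps\,\partial^y_\alpha\pi_\beta\,\partial_\beta q .
\end{align*}
So $m\T Ev-\Es\tilde\s$ equals $\eps\,\partial_3\tilde\psi\odot\e_3$ on $D$. Off $D$ it is bounded by $\eps(|\nabla_y\tilde\psi|+|\nabla_xq|)$. By \eqref{sample}, the left side of the inequality in the theorem is $\lesssim\eta$ when $u^\eps$ is replaced by $v$.

\emph{A test field.} Given $\|\varphi\|_\eps\le1$, let $W$ and $\bar w$ be as in Step 3 for the problem at hand. Write $P_D\bar w=a+b\times y$ and $\gamma=\partial_3a-\eps^{-1}b\times\e_3$. Define $\bar\s$ by
\begin{gather*}
\bar U=\eps(a',0),\qquad\bar\psi=\eps^{-1}(\bar w-P_D\bar w)+(y\cdot\gamma')\e_3\ \text{ on }D,\\
\bar Z=\bar w-\eps^{-1}\bar U-\eps\bar\psi-\eps\nabla'k\,\pi,\qquad k=\int_Y(\bar w-\eps^{-1}\bar U)\,dy .
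\end{gather*}
On $D$ we have $\bar Z=(b_3y^R,\ a_3-y_\alpha\partial_3\bar U_\alpha)$. In the homogenization problem, $\bar Z-\nabla'\bar U\,\pi=\bar w^\sharp-\eps^{-1}\bar U-\eps\bar\psi$ is periodic. Thus $S\bar\s\in\X_0$.

We check that $\bar\s$ is tame for the norm $|\cdot|$. Since $\bar w=W$ on $D$, Lemma \ref{Lsec} shows that $\bar U$, $a_3$, $b$, $\partial_3b$, $\gamma$ and $\bar\psi$ are tame. Then $\partial_3\bar U=b\times\e_3+\eps(\gamma',0)$ and $\partial_3^2\bar U$ are tame, and so is $\partial_3a_3=\gamma_3$. By \eqref{critnorm}, $\nabla_y\bar w$ is tame. The field $\bar w-\eps^{-1}\bar U$ has mean $a_3\e_3$ on $D$, so it is tame in $H^1(Y)$. Hence $k$, $\bar Z$ and $\nabla'\bar U$ are tame.

The difference $m\E\bar w-\Es\bar\s$ equals $\eps\,\partial_3P_D\bar\psi\odot\e_3$ on $D$. Off $D$ it equals
$$\eps E^y(\bar\psi+\nabla'k\,\pi)+\eps\,\partial_3P(\bar w-\eps^{-1}\bar U)\odot\e_3 .$$
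It is therefore negligible. By \eqref{negl} and \eqref{critnorm}, both $\Es\bar\s-\rho_\eps*(m\T E\varphi)$ and $\bar Z_3-\rho_\eps*\T\varphi_3$ are negligible in $L^2(Y)$.

For the transverse load, observe that $\|\eps\T\nabla\varphi\|\lesssim1$. This follows from \eqref{apriori}, \eqref{critnorm} and the identity $\partial_3\varphi_\alpha=2(E\varphi)_{\alpha3}-\partial_\alpha\varphi_3$. Now $\bar U'(\Phi(x))$ is an average of $\eps\varphi'$ over points within distance $O(\eps)$ of $x$. Poincar\'e's inequality on pieces of the body of diameter $O(\eps)$ gives $\|\bar U'\circ\Phi-\eps\T\varphi'\|\lesssim\eps$.

Testing \eqref{limit} with $S\bar\s$ and using Lemma \ref{Lpair}, we conclude that
$$|\langle\C\Es\s,m\T E\varphi\rangle-\langle f,\T\varphi\rangle|\lesssim\eta .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsharp}]
Fix a nonzero $\zeta\in C_c^\infty(Y\setminus K)$ that is orthogonal to affine functions. The entries of $\tau=\C E^y(\zeta\e_3)$ are then orthogonal to affine functions as well. For a smooth function $\theta(x_3)$ set
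$$w=\theta\zeta\e_3,\qquad f_i=-\delta^2\eps^{-2}\theta\,\partial^y_\alpha\tau_{i\alpha} .$$
Since $f$ does not depend on $x'$, it equals $\T f^\eps$ for some $f^\eps$. We have $Pw=0$ and $w\in\X$. The term $\partial_3P\bar w\odot\e_3$ is affine in $y$ on the support of $\tau$, so it is orthogonal to $\tau$. Hence $w$ solves \eqref{model}. Moreover
$$\int_Yf\cdot\bar w\,dy=\delta^2\eps^{-2}\theta\int_Y\tau\cdot E^y(\bar w-P_Y\bar w)\,dy,$$
so that $\|f\|_{*,t}\lesssim\delta\eps^{-1}\|\theta\|_{H^t(I)}$.

Let $e=\T Eu^\eps$ and let $\beta(x_3)$ be smooth on $\bar I$. Since $u^\eps$ vanishes at both ends, integration by parts gives the compatibility relation
$$\langle e_{33},\beta\,(\partial_1^y)^2\zeta\rangle+\eps^2\langle e_{11},\partial_3^2\beta\,\zeta\rangle-2\eps\langle e_{13},\partial_3\beta\,\partial^y_1\zeta\rangle=0 .$$
If $e$ is replaced by $\E w$, the left side becomes a nonzero constant times $\int_I\theta\,\partial_3\beta$. As $m=\delta$ on the support of $\zeta$,
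$$\delta\,\Big|\int_I\theta\,\partial_3\beta\,dx_3\Big|\lesssim\|m(e-\E w)\|\sum_{j=0}^2\eps^j\|\partial_3^j\beta\|_{L^2(I)} .$$
For (i), take $\theta=1$ and $\beta=\exp(-x_3/\eps)$. This gives $\|m(e-\E w)\|\gtrsim\delta\eps^{-1/2}$. For (ii), take $\theta=\cos(x_3/\eps)$ and $\beta=\sin(x_3/\eps)$. This gives $\|m(e-\E w)\|\gtrsim\delta\eps^{-1}$, while $\|\theta\|_{H^t(I)}\lesssim\eps^{-t}$.

Now let $\C$ be isotropic, $\delta=\eps$ and $r=1$. Then $f=g$ is a constant multiple of $\theta\,(\partial^y_\alpha\partial^y_\alpha\zeta)\,\e_3$. The triple $\s=(0,w,0)$ solves \eqref{limit}, and $\Es\s=m\E w$. So the same lower bounds hold.

Finally, let $\theta=1$ and $\phi=\T u_3^\eps-\zeta$. Theorem \ref{Tcrit} gives $\|\partial_3\phi\|=\|e_{33}\|\lesssim\eps^{-1/2}$. Since $\phi=-\zeta$ at $x_3=0$, the trace inequality yields $1\lesssim\|\phi\|^2+\|\phi\|\,\|\partial_3\phi\|$. Hence $\|\phi\|\gtrsim\sqrt\eps$.
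\end{proof}

\end{document}
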